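\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A Second-Order Coding Theorem for\\ Compound Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order asymptotics of coding with noiseless feedback over an unknown member of a class of discrete memoryless channels. The class may be any finite union of compact convex sets of channels with a common support. The limiting probability of correct decoding is the minimax value of a Brownian multi-armed bandit. For an open set of classes, feedback strictly improves the second-order term, yet falls short of what is attainable on the worst channel alone.
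\end{abstract}

\section{Introduction}

We study communication over a discrete memoryless channel that is known only to belong to a given set $\W$. This is the compound channel of \cite{BBT,Wol}, the basic model of coding under channel uncertainty. With noiseless feedback, the transmitter can spend a vanishing fraction of the block on estimating the channel. The capacity is therefore that of the worst member,
\[
C=\min_{W\in\W}C(W)
\]
\cite{Wol,SP}. We ask for the next term, of order $\sqrt n$ at blocklength $n$. At this order, estimation cannot be separated from communication. Changes of size $n^{-1/2}$ in the channel affect the answer, and detecting them takes a positive fraction of the block.

In outline, the first main result is the following. Let $s_n(r)$ be the largest probability of correct decoding that a feedback code with $\lceil e^{nC+r\sqrt n}\rceil$ messages can guarantee on all of $\W$. To each worst channel $W$ we attach a bandit problem. Its arms are the extreme capacity-achieving input distributions of $W$. Each arm is a Brownian motion whose drift depends linearly on an unknown direction $h$, which lies in the cone $K_W$ of directions from $W$ into $\W$. A strategy $\pi$ divides one unit of time among the arms and collects a score $S$. When the worst channels have positive information variances, we prove that
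\begin{equation}\label{intro}
\lim_{n\to\infty}s_n(r)=\inf_{W:\,C(W)=C}\ \inf_{F\subset K_W\text{ finite}}\ \sup_\pi\ \min_{h\in F}\ \PP_h^\pi(S\ge r).
\end{equation}

If there is a single worst channel and it has a single optimal input, then the bandit has one arm, and (\ref{intro}) reduces to the normal approximation of \cite{Str,Hay,PPV}. For one known channel, several optimal inputs are the result of a tie that a small perturbation destroys. For a class the situation is different. Capacity is a maximum over inputs, and its minimum over $\W$ can sit, stably, at a point where two inputs tie.

Our second main result (Theorem \ref{thm-kink}) analyses such a point. There, feedback strictly beats every code without feedback, at all $r\le0$. Also, for all $r$ but at most one, the limit in (\ref{intro}) is strictly below what can be achieved on the worst channel when it is known. Thus the principle that a compound channel with feedback is as good as its worst member fails at second order.

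The key assumption is that $\W$ is locally star-shaped. It allows every channel near $W$ to be written exactly as $W+h/\sqrt n$ with $h\in K_W$, even when $h$ is large. A single bandit strategy, and a single decoding metric, can then serve a whole neighbourhood of $W$.

We turn to earlier work. Polyanskiy \cite{Pol} found the dispersion of compound channels without feedback, under regularity assumptions. We know of no corresponding theorem for fixed-length codes with feedback. Yavas \cite{Yav} combines universal decoding with bandit selection among several channels. His results are achievability bounds for variable-length codes on a fixed instance with a unique best channel, where learning has a logarithmic cost. Our guarantee is uniform over the class, which is what raises the cost to order $\sqrt n$.

Closest to this paper is the work of Wagner, Shende and Altu\u g \cite{WSA} on a single known channel (see also \cite{MW}). They showed that feedback improves the second-order term exactly when two optimal inputs have different information variances. Their timid/bold codes follow McNamara's optimal control of a diffusion coefficient \cite{McN}. We use their construction of codes from controlled random walks. The new element here is that the control also affects an unknown drift, and determines what is learned about it. Brownian limits of bandit problems are studied in \cite{Adu,FG,HP,KW}, with local parameters of order one. A code must also work for the unbounded local parameters that fill a fixed neighbourhood, and so we prove the approximation that we need directly.

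Section \ref{sec-prim} defines the model and the bandit. Section \ref{sec-ex} gives an open family of examples. The two theorems and an application are in Section \ref{sec-main}, and Section \ref{sec-disc} comments on their scope. The main proofs are in Section \ref{sec-proofs} and the remaining ones are in an appendix.

\section{Primitives and assumptions}\label{sec-prim}

The input and output alphabets $\X$ and $\Y$ are finite. Logarithms are natural, and $\Phi$ and $\phi$ are the standard normal distribution function and density. The letters $c,c'$ denote positive constants that may change from line to line.

Throughout, $\W$ is a compact set of channels with $C>0$ that satisfies two conditions.
\begin{description}
\item[Common support.] The set $\mathcal D=\{(x,y):W(y|x)>0\}$ is the same for all $W\in\W$. (Outputs that never occur are deleted.)
\item[Local star shape.] For each $W\in\W$, the segment $[W,W']$ lies in $\W$ whenever $W'\in\W$ is close enough to $W$.
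\end{description}
Every finite union of compact convex sets satisfies the second condition. Write
\[
\W_0=\{W\in\W:C(W)=C\},\qquad
K_W=\{t(W'-W):t\ge0,\ [W,W']\subset\W\}.
\]

An $(n,M)$ \emph{feedback code} sends $X_t=f_t(m,Y_1,\dots,Y_{t-1})$ at times $t\le n$, where the message $m$ is uniform on $\{1,\dots,M\}$. It decodes from $Y_1,\dots,Y_n$. Neither the encoder nor the decoder may depend on the channel. With $M=\lceil e^{nC+r\sqrt n}\rceil$, put
\[
s_n(r)=\max_{\text{codes}}\ \min_{W\in\W}\ \PP_W(\text{correct decoding}).
\]

Fix $W\in\W$. The following facts are standard \cite[Section 4.5]{Gal}. The capacity-achieving output distribution $Q$ is unique and positive. If
\[
i(x,y)=\log\frac{W(y|x)}{Q(y)}\quad\text{on }\mathcal D,\qquad d(x)=C(W)-\KL(W(\cdot|x)\|Q),
\]
then $d\ge0$, and the capacity-achieving inputs form the polytope
\[
\Pi_W=\{P:PW=Q,\ \langle P,d\rangle=0\}.
\]
We call its vertices $P_1,\dots,P_A$ the \emph{arms} of $W$.

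Let $\HH_x$ be the space of vectors in $\R^{\mathcal D}$ that vanish off row $x$ and sum to zero. Differences of channels in $\W$ lie in $\HH=\bigoplus_x\HH_x$, and we write $h=\sum_xh_x$ accordingly. With $e_{xy}$ the coordinate vectors, set
\[
\xi(x,y)=e_{xy}-\sum_{y'}W(y'|x)e_{xy'}\in\HH_x .
\]
Then
\begin{equation}\label{xi}
\langle i,\xi(x,y)\rangle=i(x,y)-C(W)+d(x).
\end{equation}
Let $\Gamma_x$ be the covariance of $\xi(x,Y)$ when $Y\sim W(\cdot|x)$. It is positive definite on $\HH_x$. For an input distribution $P$, define
\begin{align*}
\mu_P(h)&=\sum_xP(x)h_x,&\Sigma_P&=\sum_xP(x)\Gamma_x,\\
g_P(h)&=\langle i,\mu_P(h)\rangle,&V_P&=\langle i,\Sigma_Pi\rangle .
\end{align*}
A subscript $a$ stands for $P_a$. For $P\in\Pi_W$, the number $V_P$ is the information variance, and $g_P(h)$ is the derivative of the mutual information $I(P,\cdot)$ at $W$ in direction $h$. Say that $\W$ is \emph{nondegenerate} if $V_a>0$ for every arm of every $W\in\W_0$.

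The \emph{Brownian bandit} of $W$ with parameter $h\in\HH$ consists of the processes
\[
Z_a(t)=t\mu_a(h)+\Sigma_a^{1/2}B_a(t),\qquad a=1,\dots,A,
\]
where the $B_a$ are independent standard Brownian motions in $\HH$. A \emph{strategy} $\pi$ has some finite number $N$ of stages. At each stage it picks an arm, as a function of past observations and independent randomization, and observes the next increment of that arm over a time $1/N$. If $T_a$ is the total time given to arm $a$, the \emph{score} is
\[
S=\sum_a\langle i,Z_a(T_a)\rangle .
\]
For finite $F\subset K_W$, define
\begin{gather*}
v_W(r;F)=\sup_\pi\min_{h\in F}\PP_h^\pi(S\ge r),\\
v_W(r)=\inf_Fv_W(r;F),\qquad v(r)=\inf_{W\in\W_0}v_W(r).
\end{gather*}
These functions are nonincreasing in $r$. The next lemma is proved in Appendix \ref{app-basic}.

\begin{lemma}\label{lem-basic}
Let $W\in\W_0$.

\noindent(i) $\max_ag_a(h)\ge0$ for every $h\in K_W$.

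\noindent(ii) The total variation distance between $\PP^\pi_h$ and $\PP^\pi_{h'}$ is at most $c|h-h'|$, uniformly in $\pi$.

\noindent(iii) If $\W$ is nondegenerate, then $v$ is Lipschitz.
\end{lemma}

\section{Example: a kink}\label{sec-ex}

Say that $\W$ \emph{has a kink} at $W$ if the following hold:
\begin{itemize}
\item $\W_0=\{W\}$, and $K_W$ is a linear space;
\item $W$ has exactly two arms, and $0<V_1<V_2$;
\item neither $g_1$ nor $g_2$ vanishes identically on $K_W$.
\end{itemize}
By Lemma \ref{lem-basic}(i), $g_2$ is then a negative multiple of $g_1$ on $K_W$. Hence there is a unique $w\in(0,1)$ such that
\begin{equation}\label{hedge}
g_1=(1-w)\theta,\quad g_2=-w\theta\quad\text{on }K_W,\qquad\text{where }\theta=g_1-g_2 .
\end{equation}
The mixture $wP_1+(1-w)P_2$ is the only optimal input that is insensitive to $h$. Its variance is $V^*=wV_1+(1-w)V_2$. A transmitter that wants any other variance must accept a drift of unknown sign.

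Here is an example with four inputs and three outputs. The vector $(\frac12,\frac12,0)$ has entropy $\log2$, and its log-likelihood has variance zero. Some vector $(b,b,1-2b)$ with $b<\frac13$ has the same entropy and a positive variance. Perturbing both, we obtain strictly positive, nonuniform vectors $p$ and $p'$ with equal entropies, where $p$ has the smaller variance. With $Q$ uniform, we can also arrange that $p'-Q$ is not parallel to any cyclic shift of $p-Q$.

Let the first three rows of $W$ be the cyclic shifts of $p$, and let the fourth be $p'$. All four rows have the same divergence from $Q$, so $\Pi_W=\{P:PW=Q\}$. This set is a segment. One endpoint is $P_1=(\frac13,\frac13,\frac13,0)$. The other, $P_2$, charges the fourth letter and exactly two others. Thus $0<V_1<V_2$.

Choose $h\in\HH$ with $\langle i,h_4\rangle=1$ and $\langle i,h_x\rangle=-\delta$ for $x\le3$. For small $\delta>0$ we have $g_1(h)<0<g_2(h)$. The following lemma is proved in Appendix \ref{app-open}.

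\begin{lemma}\label{lem-open}
For small $t>0$, every segment of channels whose endpoints are sufficiently close to $W-th$ and $W+th$ has a kink.
\end{lemma}

\section{The main results}\label{sec-main}

\subsection{Two theorems}

\begin{thm}\label{thm-main}
Let $\W$ satisfy the assumptions of Section \ref{sec-prim}. Then, for every $r\in\R$,
\[
v(r+)\le\liminf_{n\to\infty}s_n(r)\le\limsup_{n\to\infty}s_n(r)\le v(r-).
\]
If $\W$ is nondegenerate, then $s_n(r)\to v(r)$ for every $r$.
\end{thm}

\begin{remark}
Let $M^*(n,\varepsilon)$ be the largest size of a feedback code whose average error probability is at most $\varepsilon$ on every member of $\W$. The theorem implies that, for all but countably many $\varepsilon\in(0,1)$,
\[
\lim_{n\to\infty}\frac{\log M^*(n,\varepsilon)-nC}{\sqrt n}=\sup\{r:v(r)>1-\varepsilon\}.
\]
\end{remark}

For comparison with a known channel, let $\sigma_1^2=\min_aV_a>0$ and $\sigma_2^2=\max_aV_a$, and define
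\[
\Psi_W(r)=\begin{cases}
1-\dfrac{2\sigma_1}{\sigma_1+\sigma_2}\,\Phi(r/\sigma_1)&\text{if }r<0,\\[2ex]
\dfrac{2\sigma_2}{\sigma_1+\sigma_2}\,\Phi(-r/\sigma_2)&\text{if }r\ge0 .
\end{cases}
\]
This is the limiting success probability that timid/bold coding achieves when the channel is known to be $W$ \cite{WSA}.

\begin{thm}\label{thm-kink}
Let $\W$ have a kink at $W$.

\noindent(1) If $r\le0$, then the largest success probability that codes without feedback can guarantee on $\W$ has limit superior at most $\Phi(-r/\sqrt{V^*})$.

\noindent(2) For every $r$, $\ \lim_ns_n(r)>\Phi(-r/\sqrt{V^*})$.

\noindent(3) For every $r$ with at most one exception, $\ \lim_ns_n(r)<\Psi_W(r)$.
\end{thm}

By Lemma \ref{lem-open}, these conclusions hold on an open set of segments. In contrast, the limit has a closed form when no arm can be harmed by the uncertainty.

\begin{corol}\label{cor}
Let $\W$ be nondegenerate, and suppose that $g_a\ge0$ on $K_W$ for every arm of every $W\in\W_0$. Then
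\[
\lim_{n\to\infty}s_n(r)=\inf_{W\in\W_0}\Psi_W(r).
\]
\end{corol}

The proof is in Appendix \ref{app-cor}. The condition on the $g_a$ holds when $\W$ is finite. By Lemma \ref{lem-basic}(i), it also holds when every worst channel has a unique optimal input, and then each $\Psi_W$ is a normal tail.

\subsection{An application to link selection}\label{sec-link}

Suppose that each bit can be sent over either of two binary symmetric links, with crossover probabilities $p_1$ and $p_2$. The receiver sees only the output bit. It is known that $\min(p_1,p_2)=p$ and $\max(p_1,p_2)\le p'$, where $0<p<p'<\frac12$. This class is a union of two segments. All its members have the same capacity and the same information variance $V$. A transmitter that knew the better link would succeed with limiting probability $\Phi(-r/\sqrt V)$. We claim that
\begin{equation}\label{link}
\lim_{n\to\infty}s_n(r)<\Phi(-r/\sqrt V)\qquad\text{for every }r .
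\end{equation}

Take for $W$ the corner $p_1=p_2=p$. For $j=1,2$, the cone $K_W$ contains a direction $h^j$ for which $-g_P(h^j)$ is the mass that $P$ puts on link $j$. Let $\tau_j=-\sum_aT_ag_a(h^j)$, so that $\tau_1+\tau_2=1$. Under $h^j$, the variable $S+\tau_j$ is $N(0,V)$, whatever the strategy. Under $h=0$, so is $S$.

It follows that, for some $j$, the event $\{r-\frac12\le S<r,\ \tau_j\ge\frac12\}$ has probability at least $c$ under $h=0$. The likelihood ratio has a second moment that is bounded uniformly in $\pi$. By the Cauchy--Schwarz inequality, the event has probability at least $c'$ under $h^j$. On this event $S<r\le S+\tau_j$. Hence $\PP^\pi_{h^j}(S\ge r)\le\Phi(-r/\sqrt V)-c'$, and Theorem \ref{thm-main} gives (\ref{link}).

\section{Further discussion}\label{sec-disc}

Two separate effects keep $v$ below $\Psi_W$. At a kink, the loss in Theorem \ref{thm-kink}(3) is already present on a single sequence of channels $W+h/\sqrt n$. Their capacities exceed $C$, but the tie between the arms is broken, and so switching between variances has a price. In Section \ref{sec-link} each channel is as good as any other, and the whole loss is a cost of learning.

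Learning is also the source of the gain in Theorem \ref{thm-kink}(2). The transmitter can afford to leave the insensitive mixture because feedback lets it detect, and then exploit, a large drift.

Our theorem does not cover classes that fail the local star shape condition, such as a curved one-parameter family. It also does not cover classes whose members have different zeros, or the maximal error criterion. We do not have a closed form for $v$ at a kink.

\section{Main proofs}\label{sec-proofs}

The proof of Theorem \ref{thm-main} converts bandit strategies into codes and codes into bandit strategies. We use one result on discrete bandits, due to Audibert and Bubeck \cite{AB}.

\medskip\noindent\textbf{Regret bound.} Given $A$ arms and a horizon $m$, there is a policy with the following property. If the arms have i.i.d.\ rewards in $[0,1]$ with arbitrary means $\nu_a$, and $a_t$ is the arm played at time $t$, then
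\begin{equation}\label{moss}
\EE\sum_{t\le m}\Big(\max_a\nu_a-\nu_{a_t}\Big)\le49\sqrt{mA}.
\end{equation}

\subsection{Lemmas}

The first two lemmas are classical ways of passing between discrete and normal observations. Write $W_{n,h}=W+h/\sqrt n$. If $h\in K_W$, then $W_{n,h}\in\W$ for large $n$.

\begin{lemma}\label{lem-smooth}
Let $\xi_1,\dots,\xi_k$ be i.i.d.\ vectors of norm at most $2$, with mean $\mu$ and covariance $\Lambda$. Let $G\sim N(0,\Theta)$ be independent of them. If $\Theta\ge bI$ and $\Sigma\ge bI$ with $b>0$, then the law of $k^{-1/2}\sum_j(\xi_j-\mu)+G$ is within
\[
c\big(k^{-1/2}+\|\Lambda+\Theta-\Sigma\|\big)
\]
of $N(0,\Sigma)$ in total variation. Here $c$ depends only on $b$ and the dimension.
\end{lemma}

\begin{proof}
If $|f|\le1$, then $z\mapsto\EE f(z+G)$ has third derivatives bounded by $c$. Following Lindeberg, replace the $\xi_j$ one at a time by normal vectors with the same mean and covariance. Each replacement changes the expectation by at most $ck^{-3/2}$. Finally, $N(0,\Lambda+\Theta)$ is within $c\|\Lambda+\Theta-\Sigma\|$ of $N(0,\Sigma)$, by Pinsker's inequality.
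\end{proof}

\begin{lemma}\label{lem-round}
Fix $x\in\X$ and $t>0$. For each $n$ there is a randomized map from $\HH_x$ to words $(Y_1,\dots,Y_k)$ of length $k=\lfloor nt\rfloor$ with the following property. For every $h\in\HH$, if the map is applied to $G\sim N(th_x,t\Gamma_x)$, then the word is within $o(1)$ in total variation of an i.i.d.\ sample from $W_{n,h}(\cdot|x)$, and $n^{-1/2}\sum_l\xi(x,Y_l)-G\to0$ in probability.
\end{lemma}

\begin{proof}
The value of $n^{-1/2}\sum_l\xi(x,Y_l)$ encodes the letter counts of the word. It lies in a translate of a lattice in $\HH_x$ with mesh $O(n^{-1/2})$. Round $G$ to the nearest point of that translate, and output a uniformly random word with the corresponding counts. (If a count is negative, output any word.) By the local limit theorem for the multinomial distribution, the probabilities of the counts under $W_{n,h}(\cdot|x)$, divided by the volume of a lattice cell, converge locally uniformly to the density of $G$. Scheff\'e's lemma gives convergence in total variation. The last assertion is clear.
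\end{proof}

A \emph{controller} for $W$ chooses at each time $t$ an arm $a_t$ of $W$, as a function of the past inputs and outputs and of private randomization. It then draws $X_t\sim P_{a_t}$. The next lemma is Shannon's threshold bound \cite{Sha}, in the feedback form of \cite{WSA}, made uniform over the channel. Decoding with the metric of a worst channel is a familiar device for convex classes \cite{CN}.

\begin{lemma}\label{lem-code}
Let $W\in\W$ and $M\ge n$. For every controller for $W$ there is an $(n,M)$ feedback code such that, for all $W'\in\W$,
\[
\PP_{W'}(\text{correct})\ge\PP_{W'}\Big(\sum_{t\le n}i(X_t,Y_t)\ge\log M+n^{1/4}\Big)-o(1).
\]
The probability on the right refers to the controller, and $o(1)$ depends only on the alphabets.
\end{lemma}

\begin{proof}
Extend the controller arbitrarily to impossible histories. Give each message $m$ an independent copy of all the randomization, including that used to draw the inputs. This defines an encoder $f_t(m,\cdot)$. Put
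\[
J_m(y^n)=\prod_{t\le n}\frac{W(y_t|f_t(m,y^{t-1}))}{Q(y_t)} .
\]
Since $P_aW=Q$ for every arm, $J_m(y^n)$ has mean one for each fixed $y^n$. Let $\gamma=n^{1/4}$, and decode to the first $m$ with $J_m\ge Me^\gamma$.

Fix $W'$. Given the code, the probability that the true message misses the threshold is an average of $M$ i.i.d.\ variables in $[0,1]$. By Hoeffding's inequality, it exceeds its mean by $n^{-1/4}$ with probability at most $e^{-2\sqrt n}$. The probability that some other message reaches the threshold has mean at most $e^{-\gamma}$. It therefore exceeds $e^{-\gamma/2}$ with probability at most $e^{-\gamma/2}$.

The set $\W$ has an $n^{-2}$-net of size polynomial in $n$. For large $n$, some code avoids both bad events at every point of the net. Moving $W'$ by $n^{-2}$ changes each probability in the statement by $O(1/n)$.
\end{proof}

The next lemma turns bandit strategies into controllers. The neighbourhood does not shrink with $n$, so the local parameter can be as large as $\sqrt n$.

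\begin{lemma}\label{lem-control}
Let $W\in\W_0$, $r\in\R$ and $\delta>0$. There are a neighbourhood $U$ of $W$ in $\W$ and controllers for $W$ such that
\[
\liminf_{n\to\infty}\ \inf_{W'\in U}\PP_{W'}\Big(\sum_{t\le n}i(X_t,Y_t)\ge nC+(r-\delta)\sqrt n\Big)\ge v_W(r)-\delta .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac14)$, and put $\beta=1-\eta$ and $\ell=\lfloor(1-2\eta)n\rfloor$. Under $W'$, each use of arm $a$ yields an independent vector $\xi=\xi(X,Y)$ with mean $\mu_a(W'-W)$ and some covariance $\Lambda_a$. By (\ref{xi}), $\langle i,\xi\rangle=i(X,Y)-C$. The vector $\xi$ lies in the range of $\Sigma_a$, and all matrices for arm $a$ are regarded as acting on that range.

Choose $U$ so small that, for $W'\in U$,
\[
[W,W']\subset\W\quad\text{and}\quad\beta\Sigma_a\le\Lambda_a\le\beta^{-1}\Sigma_a\ \text{ for all }a .
\]
To $W'\in U$ associate
\[
h=\beta\sqrt\ell\,(W'-W)\in K_W,\qquad g^*=\max_ag_a(h).
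\]
By Lemma \ref{lem-basic}(i), $g^*\ge0$. For each $n$, these $h$ form a bounded set. Apply the definition of $v_W$ to a finite $1/n$-net of this set, and use Lemma \ref{lem-basic}(ii). This gives a strategy $\pi_n$ with
\begin{equation}\label{pin}
\PP_h^{\pi_n}(S\ge r)\ge v_W(r)-o(1).
\end{equation}
Here and below, all estimates are uniform in $W'\in U$.

\medskip\noindent\textbf{Step 1: Estimating the covariances.}
Use each arm $\lceil n^{1/3}\rceil$ times. Let $\widehat\Lambda_a$ be the sample covariance, and put $\Theta_a=\Sigma_a-\beta^2\widehat\Lambda_a$. With probability $1-o(1)$,
\begin{equation}\label{est}
\|\widehat\Lambda_a-\Lambda_a\|\le n^{-1/7}\quad\text{and}\quad\tfrac\eta2\Sigma_a\le\Theta_a\le4\eta\Sigma_a\quad\text{for all }a .
\end{equation}
If the second condition fails, the controller continues arbitrarily. From now on, condition on an outcome of this step that satisfies (\ref{est}). The step contributes $O(n^{1/3})$ to $\sum(i-C)$.

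\medskip\noindent\textbf{Step 2: Simulating the bandit.}
Let $k_0=0$ and $k_j=\lceil n^{1/3}(1+\eta/2)^j\rceil$ for $j\ge1$. The $j$th \emph{batch} of arm $a$ consists of $k=k_j-k_{j-1}$ new observations. From it, form
\begin{equation}\label{incr}
\frac\beta{\sqrt\ell}\sum_{\text{batch}}\xi+\sqrt{\frac k\ell}\,G,\qquad G\sim N(0,\Theta_a),
\end{equation}
where $G$ is drawn privately. Declare (\ref{incr}) to be the increment of $Z_a$ over $[k_{j-1}/\ell,k_j/\ell]$. Fill in the path with an independent Brownian bridge of covariance $\Sigma_a$. The controller runs $\pi_n$ on these paths, and draws a batch only when $\pi_n$ needs part of the corresponding interval.

By Lemma \ref{lem-smooth} and (\ref{est}), the vector (\ref{incr}) is within $O(n^{-1/7})$ in total variation of $N(\frac k\ell\mu_a(h),\frac k\ell\Sigma_a)$. The batches are independent, and only $O(\log n)$ of them meet $[0,1]$. We may therefore couple the simulated paths with the Brownian bandit of parameter $h$ so that they coincide with probability $1-o(1)$.

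Let $\ell T_a^+$ be the number of uses of arm $a$ in this step. Then
\begin{equation}\label{over}
T_a\le T_a^+\le(1+\eta/2)T_a+O(n^{-2/3}).
\end{equation}
Write $\rho$ for any nonnegative error term that tends to zero in probability, uniformly on $U$, when first $n\to\infty$ and then $\eta\to0$.

The process $b_a(t)=\langle i,Z_a(t)\rangle-tg_a(h)$ is a Brownian motion with variance $V_a$. Put $H=\sum_a\sup_{t\le1}|b_a(t)|$. On the event $\{S\ge r\}$ we have $\sum_ag_a(h)T_a\ge r-H$, and hence
\[
\sum_a\max(-g_a(h),0)\,T_a\le g^*+|r|+H .
\]
Combine this with (\ref{over}), the bound $|g_a(h)|=O(\sqrt n)$, and the uniform continuity of $b_a$ on $[0,2]$. On $\{S\ge r\}$ we obtain
\[
\sum_a\langle i,Z_a(T_a^+)\rangle\ge r-\tfrac\eta2g^*-\rho .
\]
The private noise in (\ref{incr}) contributes at most $\rho$ to the left side, by (\ref{est}) and Kolmogorov's maximal inequality. Also, $\sqrt\ell/(\beta\sqrt n)\in[1-\eta,1]$ for large $n$. Therefore, on $\{S\ge r\}$,
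\begin{equation}\label{phase2}
\frac1{\sqrt n}\sum_{\text{Step 2}}\big(i(X_t,Y_t)-C\big)\ge r-\tfrac\eta2g^*-\rho .
\end{equation}

\medskip\noindent\textbf{Step 3: Recovering the loss.}
The term $\eta g^*/2$ need not be small, so we use the remaining time to offset it. By (\ref{over}), the number $m$ of remaining channel uses lies in $[\eta n,3\eta n]$ for large $n$. Spend them on the policy in (\ref{moss}), with the bounded rewards $i(X,Y)-C$ rescaled to $[0,1]$. The best arm has mean reward $g^*/(\beta\sqrt\ell)\ge g^*/\sqrt n$. The regret is nonnegative, and both it and the martingale part of the total reward have $L^1$ norm at most $c\sqrt{\eta n}$. Thus
\begin{equation}\label{phase3}
\frac1{\sqrt n}\sum_{\text{Step 3}}\big(i(X_t,Y_t)-C\big)\ge\eta g^*-\rho .
\end{equation}
Add (\ref{phase2}) and (\ref{phase3}), and use $g^*\ge0$ and (\ref{pin}). Taking $\eta$ small completes the proof.
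\end{proof}

The last lemma says that successful decoding requires a high score, and also requires nearly optimal inputs throughout the block. It combines the information spectrum bound \cite{VH} with a reference measure adapted to the output type, an idea used in \cite{Hay}, here applied on each of several subblocks.

Split $\{1,\dots,n\}$ into $N$ consecutive subblocks $I_1,\dots,I_N$ whose lengths differ by at most one. Let $\widehat P_j$ and $\widehat Q_j$ be the empirical distributions of the inputs and outputs in $I_j$. Distances between distributions are taken in the maximum norm. Put
\[
S_n=\frac1{\sqrt n}\sum_{t\le n}\langle i,\xi(X_t,Y_t)\rangle .
\]

\begin{lemma}\label{lem-nec}
Fix $W\in\W_0$, $h\in K_W$, $r$, $N$ and $\delta,\eta>0$. On the channel $W_{n,h}$, uniformly over feedback codes with $M\ge e^{nC+r\sqrt n}$,
\[
\PP(\text{correct})\le\PP\Big(S_n\ge r-\delta,\ \max_j\operatorname{dist}(\widehat P_j,\Pi_W)\le\eta\Big)+o(1).
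\]
\end{lemma}

\begin{proof}
Let $R(y^n)=\prod_j\prod_{t\in I_j}\widehat Q_j(y_t)$. Each choice of the $N$ output types contributes at most one to the total mass of $R$, so $\sum_{y^n}R(y^n)\le(n+1)^{N|\Y|}$. The decoding sets are disjoint. Hence the event that decoding is correct and
\[
\prod_tW_{n,h}(Y_t|X_t)\le Me^{-n^{1/4}}R(Y^n)
\]
has probability at most $e^{-n^{1/4}}\sum_{y^n}R(y^n)=o(1)$. Take logarithms and use (\ref{xi}). Outside an event of probability $o(1)$, correct decoding implies
\begin{equation}\label{spec}
S_n+\frac{L_n+n^{1/4}}{\sqrt n}\ge r+\sum_j\frac{|I_j|}{\sqrt n}\Big(\langle\widehat P_j,d\rangle+\KL(\widehat Q_j\|Q)\Big),
\end{equation}
where $L_n=\sum_t\log\big(W_{n,h}(Y_t|X_t)/W(Y_t|X_t)\big)$.

The summands of $S_n$ and of $L_n$ are $O(n^{-1/2})$, with conditional means $O(1/n)$. Both sums are therefore bounded in $L^2$. In the same way, $|\widehat Q_j-\widehat P_jW|$ is $O(n^{-1/2})$ in $L^2$. Outside a further event of probability $o(1)$, (\ref{spec}) thus gives $S_n\ge r-\delta$ and
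\[
\langle\widehat P_j,d\rangle+|\widehat P_jW-Q|=o(1)\qquad\text{for each }j .
\]
The left side is a continuous function on the simplex that vanishes only on $\Pi_W$. The lemma follows by compactness.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\noindent\textbf{Lower bound.}
Fix $\delta>0$. Each $W\in\W$ has an open neighbourhood in $\W$ on which suitable controllers for $W$ reach the total $nC+(r+\delta)\sqrt n$ with probability at least $v(r+2\delta)-\delta-o(1)$. For $W\in\W_0$ this is Lemma \ref{lem-control}. For $W\notin\W_0$, use one arm throughout: near $W$, the mean of $i$ exceeds $C$ by a fixed amount.

Choose a finite subcover, and let $\lambda$ be a Lebesgue number for it. Begin by sending each input letter $\lceil n^{1/4}\rceil$ times. Both terminals compute the empirical channel. They select a member of the cover that contains all points of $\W$ within $\lambda/3$ of it. This member contains the true channel with probability $1-o(1)$, uniformly on $\W$.

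On the remaining $n'=n-O(n^{1/4})$ uses, employ the code that Lemma \ref{lem-code} provides for the selected member. For large $n$,
\[
\log\lceil e^{nC+r\sqrt n}\rceil+(n')^{1/4}\le n'C+(r+\delta)\sqrt{n'} .
\]
Hence $\liminf s_n(r)\ge v(r+2\delta)-\delta$. Let $\delta\to0$.

\medskip\noindent\textbf{Upper bound.}
Fix $W\in\W_0$, a finite set $F\subset K_W$, and $\delta>0$. Let $\bar P=A^{-1}\sum_aP_a$, with support $\X^+$. Choose an integer $L$ with $L\bar P(x)\ge2$ on $\X^+$. Take $N>L$ and $0<\eta\le1/(2N)$. Let $\Pi^J$ be the finite set of mixtures of the arms whose weights are multiples of $1/J$. Choose $J$ to be a multiple of $A$ so large that $\Pi^J$ is $\eta/2$-dense in $\Pi_W$.

Consider a code with $\lceil e^{nC+r\sqrt n}\rceil$ messages, and let $h\in F$. Realize the channel $W_{n,h}$ by independent \emph{tapes}. Tape $x$ is an i.i.d.\ sequence from $W_{n,h}(\cdot|x)$, and each use of the letter $x$ reads its next symbol. Call a run \emph{regular} if every $\widehat P_j$ is within $\eta$ of $\Pi^J$. By Lemma \ref{lem-nec},
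\begin{equation}\label{reg}
\PP(\text{correct})\le\PP(\text{regular},\ S_n\ge r-\delta)+o(1).
\end{equation}

\medskip\noindent\textbf{Step 1: A strategy that imitates the code.}
The strategy has $NJ$ stages, grouped in $N$ rounds, and it writes its own tapes. To \emph{play} $P\in\Pi^J$ in a round is to divide the time $1/N$ among the arms according to the weights of $P$. Given the past, the sum of the observed increments then has independent components
\[
G_x\sim N\big(P(x)h_x/N,\ P(x)\Gamma_x/N\big).
\]
For each $x$ with $P(x)>0$, the strategy applies Lemma \ref{lem-round} to $G_x$, and appends the resulting $\lfloor nP(x)/N\rfloor$ symbols to tape $x$.

At the start, the strategy draws a message, and it fills each tape $x\notin\X^+$ with $\lfloor\eta n\rfloor$ symbols drawn from $W(\cdot|x)$. It plays $\bar P$ in the first $L$ rounds. Then, for $j=1,\dots,N-L$, it runs subblock $j$ of the code on the tapes, and plays in round $L+j$ a point of $\Pi^J$ nearest to $\widehat P_j$. If a tape runs out, it plays $\bar P$ in all remaining rounds. This strategy does not depend on $h$.

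Let $\widetilde S$ be $n^{-1/2}$ times the sum of $\langle i,\xi\rangle$ over all symbols appended in the $N$ rounds. Since $\Pi^J$ is finite, Lemma \ref{lem-round} shows that $S-\widetilde S\to0$ in probability.

Compare this procedure with the \emph{ideal} one, in which every symbol written is the next symbol of the true tape. The two transcripts are within $c\sqrt\eta+o(1)$ in total variation, where $c$ depends only on $W$ and $F$. Indeed, the rounds contribute $o(1)$ by Lemma \ref{lem-round}. Each symbol on a tape $x\notin\X^+$ contributes $O(1/n)$ to the relative entropy, and Pinsker's inequality applies.

\medskip\noindent\textbf{Step 2: Analysis of the ideal procedure.}
On a regular run, no tape runs out. A letter outside $\X^+$ is used at most $\eta n$ times in all. For $x\in\X^+$, the number of unread symbols at the start of any simulated subblock is at least $n(2/N-\eta)-O(1)$, which exceeds the length of the subblock.

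Let $n_x$ be the number of symbols that the complete code reads from tape $x$, and let $\tilde n_x$ be the number appended in the rounds. On a regular run,
\[
|n_x-\tilde n_x|\le n(L/N+\eta)+O(1)\le n(L+1)/N
\]
for large $n$. Now $S_n$ and $\widetilde S$ are sums over $x$ of the same rescaled random walks, evaluated at $n_x$ and at $\tilde n_x$ respectively. By Donsker's theorem, these walks converge to Brownian motions with drift. Hence
\[
\limsup_{n\to\infty}\PP(\text{regular},\ |S_n-\widetilde S|>\delta)\le\omega_N ,
\]
where $\omega_N\to0$ as $N\to\infty$, and $\omega_N$ does not depend on $\eta$, the code, or $h\in F$.

\medskip
Together with (\ref{reg}), the two steps give, for each $h\in F$,
\[
\PP_{W_{n,h}}(\text{correct})\le\PP_h^\pi(S\ge r-3\delta)+\omega_N+c\sqrt\eta+o(1),
\]
where $\pi$ is the strategy of Step 1. Take the minimum over $h\in F$. Let $n\to\infty$, then $\eta\to0$, then $N\to\infty$. This yields $\limsup s_n(r)\le v_W(r-3\delta;F)$. Take the infimum over $F$ and $W$, and let $\delta\to0$.

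The last assertion of the theorem follows from Lemma \ref{lem-basic}(iii). \qed

\subsection{Proof of Theorem \ref{thm-kink}}

By Theorem \ref{thm-main}, $s_n(r)\to v_W(r)$. Put $\Delta=V_2-V_1>0$. By (\ref{hedge}), the mixture with weight $w+k$ on arm $1$ has drift $k\theta$ and variance $V^*-k\Delta$. As $h$ ranges over $K_W$, the number $\theta$ takes all real values.

\medskip\noindent\textbf{Proof of (1).}
Apply Lemma \ref{lem-nec} with $N=1$ to $h$ and to $-h$. Without feedback, the inputs are fixed given the message. So $S_n$ is conditionally a sum of independent terms, with mean $\pm g_{\widehat P_1}(h)$ and variance $V_{\widehat P_1}+o(1)$. Use the Berry--Esseen theorem, average over the two signs, and let $n\to\infty$ and then $\delta,\eta\to0$. The limit superior in question is at most
\[
\sup_{-w\le k\le1-w}\frac12\left[\Phi\Big(\frac{|r|+k\theta}{\sqrt{V^*-k\Delta}}\Big)+\Phi\Big(\frac{|r|-k\theta}{\sqrt{V^*-k\Delta}}\Big)\right].
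\]
For $a\ge0$, the average $\frac12[\Phi(a+b)+\Phi(a-b)]$ is at most $\Phi(a)$, and it tends to $\frac12$ as $|b|\to\infty$. Hence the supremum tends to $\Phi(|r|/\sqrt{V^*})$ as $\theta\to\infty$.

\medskip\noindent\textbf{Proof of (2).}
We use a strategy with two phases. Its running times can be rounded to multiples of $1/N$, with vanishing effect on any finite set $F$ as $N\to\infty$.

First run the arms for times $w/2$ and $(1-w)/2$, obtaining scores $S^1$ and $S^2$. Their sum $S'$ is $N(0,V^*/2)$ for every $\theta$. The residual $R=S^1-(wV_1/V^*)S'$ is independent of $S'$. It is normal, with mean $w(1-w)\theta/2$ and a fixed positive variance. Put
\[
\zeta=\frac{S'-r}{\sqrt{V^*/2}},\qquad c_1=\frac1{\sqrt{2V^*}},\qquad c_2=\frac\Delta{2V^*},\qquad
\theta_0=-\frac{c_2\,\EE[\zeta\phi(\zeta)]}{c_1\,\EE\phi(\zeta)} .
\]
Choose $\zeta_0$ with $\EE[\phi(\zeta)\sgn(\zeta-\zeta_0)]=0$, and set
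\[
\chi=\sgn\big(R-w(1-w)\theta_0/2\big),\qquad k=\sgn(\zeta-\zeta_0)+2\chi .
\]
In the second half of the time, give weight $w+\eta k$ to arm $1$, where $\eta>0$ is small. The success probability is
\[
f(\eta,\theta)=\EE\,\Phi\Big(\frac{\zeta+c_1\eta k\theta}{\sqrt{1-2c_2\eta k}}\Big),
\qquad f(0,\theta)=f_0:=\Phi(-r/\sqrt{V^*}).
\]
By independence and the choice of $\zeta_0$ and $\theta_0$,
\[
\partial_\eta f(0,\theta)=c_2\,\EE\big[\phi(\zeta)|\zeta-\zeta_0|\big]+2c_1(\theta-\theta_0)\,\EE\chi\ \EE\phi(\zeta).
\]
The first term is a positive constant and the second is nonnegative. Thus, for each $\bar\theta$, we have $f\ge f_0+c\eta$ on $\{|\theta|\le\bar\theta\}$ once $\eta$ is small.

For large $|\theta|$, first drop the denominator in $f$. This costs at most $c'\eta$, because $z\phi(z)$ is bounded. Next, $1\le|k|\le3$, and $k$ has the sign of $\chi$. The event $\{\chi\theta<0\}$ is independent of $\zeta$, and its probability is at most $\min(\frac12,c'/|\theta|)$ for large $|\theta|$. On this event the loss is at most $3c_1\eta|\theta|$. Off it, the argument of $\Phi$ increases by at least $c_1\eta|\theta|$. Therefore
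\[
f(\eta,\theta)\ge f_0+c\min(\eta|\theta|,1)-c'\eta .
\]
This is at least $f_0+\eta$ if $|\theta|\ge\bar\theta$, provided that $\bar\theta$ is large and $\eta\le1/\bar\theta$. Hence $\inf_\theta f(\eta,\theta)>f_0$ for some $\eta$, which proves (2).

\medskip\noindent\textbf{Proof of (3).}
Let $\sigma(x)=\sigma_1$ for $x>0$ and $\sigma(x)=\sigma_2$ for $x\le0$. For $t<1$, write
\[
\tau=1-t,\qquad z=\frac{|x|}{\sigma(x)\sqrt\tau},\qquad\kappa=\frac2{\sigma_1+\sigma_2},\qquad u(t,x)=\Psi_W(-x/\sqrt\tau).
\]
This is the value function of the control problem in \cite{McN}. It is $C^{1,2}$, and direct computation gives
\[
u_x=\frac{\kappa\phi(z)}{\sqrt\tau},\qquad u_{xx}=-\sgn(x)\frac{\kappa z\phi(z)}{\sigma(x)\tau},\qquad u_t+\tfrac12\sigma(x)^2u_{xx}=0 .
\]
Under any strategy, the running score minus $r$ is a process with $X_0=-r$ and $dX_t=g_{a_t}(h)\,dt+\sqrt{V_{a_t}}\,dB_t$, where $a_t$ is the arm in use. Since $X_1\ne0$ almost surely, It\^o's formula gives
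\begin{equation}\label{ito}
\PP_h^\pi(S\ge r)=\Psi_W(r)+\EE\int_0^1\Big(g_{a_t}(h)\,u_x-\tfrac12\big|V_{a_t}-\sigma(X_t)^2\big|\,|u_{xx}|\Big)dt .
\end{equation}

Write $g_a(h)=\theta\gamma_a$, where $\gamma_1=1-w$ and $\gamma_2=-w$, and assume $|\theta|\le1$. Let $\gamma(x)=\gamma_1$ for $x>0$ and $\gamma(x)=\gamma_2$ for $x\le0$. Define
\[
\bar\gamma=\frac{\sigma_2\gamma_1+\sigma_1\gamma_2}{\sigma_1+\sigma_2},\qquad
\psi(t,x)=\kappa\sqrt\tau\,\big[\bar\gamma\,\phi(z)+(\gamma(x)-\bar\gamma)\,z\Phi(-z)\big].
\]
The choice of $\bar\gamma$ makes $\psi_x$ continuous at $x=0$. Away from $x=0$,
\[
\psi_t+\tfrac12\sigma(x)^2\psi_{xx}=-\gamma(x)u_x .
\]
Moreover, $|\psi|\le c\sqrt\tau$, $|\psi_x|\le c$ and $|\psi_{xx}|\le c/\sqrt\tau$. The process $X$ spends no time at $0$, so It\^o's formula applies to $\psi$. It yields
\begin{equation}\label{ito2}
\EE\int_0^1\gamma(X_t)u_x\,dt=\psi_0+\EE\int_0^1\Big(\theta\gamma_{a_t}\psi_x+\tfrac12\big(V_{a_t}-\sigma(X_t)^2\big)\psi_{xx}\Big)dt,
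\end{equation}
where $\psi_0=\psi(0,-r)$.

Let $\mathcal T$ be the set of times at which $V_{a_t}\ne\sigma(X_t)^2$. Put
\[
\mathcal J=\EE\int_{\mathcal T}\tau^{-1/2}\,dt,\qquad\mathcal L=\EE\int_{\mathcal T}|u_{xx}|\,dt .
\]
Off $\mathcal T$ we have $\gamma_{a_t}=\gamma(X_t)$. So (\ref{ito}) and (\ref{ito2}) imply
\begin{equation}\label{pert}
\PP_h^\pi(S\ge r)-\Psi_W(r)\le\theta\psi_0+c\theta^2+c|\theta|\mathcal J-\tfrac12\Delta\mathcal L .
\end{equation}

For every $\eta>0$ there is $c_\eta$, independent of $\pi$ and $\theta$, such that $\mathcal J\le\eta+c_\eta\mathcal L$. Indeed, times with $\tau<\alpha$ contribute at most $2\sqrt\alpha$ to $\mathcal J$. By Tanaka's formula and Markov's inequality, the expected time that $|X|$ spends outside $[\alpha,1/\alpha]$ is $O(\alpha)$. Among times with $\tau\ge\alpha$, these contribute $O(\sqrt\alpha)$. At all other times, $|u_{xx}|$ is bounded below by a positive constant depending on $\alpha$.

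Suppose that $\psi_0\ne0$. Take $\eta$ small, and then take $\theta$ small with $\theta\psi_0<0$. The right side of (\ref{pert}) is then at most $-|\theta\psi_0|/2$ for every $\pi$. Hence $v_W(r)<\Psi_W(r)$.

It remains to locate the zeros of $\psi_0$. With $z=|r|/\sigma(-r)$,
\[
\psi_0=\kappa\phi(z)\big[\bar\gamma+(\gamma(-r)-\bar\gamma)\,m(z)\big],\qquad
m(z)=\frac{z\Phi(-z)}{\phi(z)}=\int_0^\infty e^{-s-s^2/(2z^2)}\,ds .
\]
The function $m$ increases strictly from $0$ to $1$. As $r$ increases, the bracket therefore decreases strictly from $\gamma_1>0$ to $\gamma_2<0$. It vanishes exactly once. \qed

\appendix
\section{Supplementary Appendix}

\subsection{Proof of Lemma \ref{lem-basic}}\label{app-basic}

(i) For small $t>0$, let $P^t$ achieve the capacity of $W+th\in\W$. Then
\[
I(P^t,W+th)\ge C\ge I(P^t,W).
\]
So the derivative of $s\mapsto I(P^t,W+sh)$ is nonnegative at some $s\in(0,t)$. Along a sequence $t\to0$, the inputs $P^t$ converge to some $P\in\Pi_W$. Since $PW=Q$ is positive, the derivatives converge to $g_P(h)$. Thus $g_P(h)\ge0$, and $P$ is a mixture of arms.

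(ii) The vector $\mu_a(h-h')$ lies in the range of $\Sigma_a$. Each of the $N$ stages therefore contributes at most $c|h-h'|^2/N$ to the relative entropy. Apply Pinsker's inequality.

(iii) The pairs $(W,P)$ with $W\in\W_0$ and $P\in\Pi_W$ form a compact set, on which $V_P$ is continuous and positive. Let $\underline V>0$ be its minimum. Given a strategy and $\delta>0$, feed it the paths $Z_a(t)-\delta t\,\Sigma_ai/V_a$ in place of $Z_a(t)$. The true score exceeds the score of the fed paths by exactly $\delta$. The change in the law of the observations has relative entropy at most $\delta^2/(2\underline V)$. By Pinsker's inequality,
\[
v_W(r+\delta;F)\ge v_W(r;F)-\frac{\delta}{2\sqrt{\underline V}}
\]
for all $W\in\W_0$ and all $F$. \qed

\subsection{Proof of Lemma \ref{lem-open}}\label{app-open}

For $a=1,2$, let $C_a(W')$ be the capacity of $W'$ when the inputs are restricted to the support of $P_a$. At $W$, this subchannel is an invertible $3\times3$ matrix whose optimal input has full support. Its optimality conditions form a nonsingular linear system for the vector $(\log Q(y)+C_a)_y$. Hence $C_a(W')$ and the optimal input $P_a(W')$ are smooth near $W$. The derivative of $C_a$ at $W$ in direction $h$ is $g_a(h)$.

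Every channel with three outputs has an optimal input with at most three letters. For $W'$ near $W$, such an input is close to $\Pi_W$. It is therefore close to $P_1$ or $P_2$, the only points of $\Pi_W$ with a zero coordinate, and has the same support as that point. Thus $C(W')=\max(C_1(W'),C_2(W'))$ near $W$.

Along any segment as in the lemma, $C_1$ has negative derivative, $C_2$ has positive derivative, and the two cross at an interior point $W'$. This point is the unique worst channel, and $K_{W'}$ is a line. The matrix $W'$ has rank three, so $\Pi_{W'}$ is the segment with endpoints $P_1(W')$ and $P_2(W')$. The conditions on the drifts and variances follow by continuity. \qed

\subsection{Proof of Corollary \ref{cor}}\label{app-cor}

It suffices to show that $v_W=\Psi_W$ for each $W\in\W_0$. Identity (\ref{ito}) holds for any number of arms, since $\sigma_1^2\le V_a\le\sigma_2^2$. With $h=0$ it gives $v_W\le\Psi_W$.

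Conversely, fix a finite $F\subset K_W$ and $\eta,\delta>0$. At each of $N$ stages, play an arm of least variance if $X>0$ at the start of the stage, and an arm of greatest variance otherwise. Let $u^\eta(t,x)=\Psi_W(-x/\sqrt{1+\eta-t})$. Then $u^\eta_x\ge0$ and $|u^\eta_{xx}|\le c_\eta|x|$ for $t\le1$.

If $V_{a_t}\ne\sigma(X_t)^2$, then $X$ has changed sides during the current stage. In that case $|X_t|$ is at most the absolute increment since the stage began. It\^o's formula and $g_a\ge0$ therefore give, for $h\in F$,
\[
\EE\,u^\eta(1,X_1)\ge\Psi_W\big(r/\sqrt{1+\eta}\big)-O(N^{-1/2}).
\]
Also, $u^\eta(1,x)\le\mathbf 1_{\{x\ge-\delta\}}+\Psi_W(\delta/\sqrt\eta)$. Letting $N\to\infty$ and then $\eta\to0$ gives $v_W(r-\delta)\ge\Psi_W(r)$. Since $r$ and $\delta$ are arbitrary and $\Psi_W$ is continuous, $v_W\ge\Psi_W$. \qed

\end{document}
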